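\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The exact degree threshold for transversal $C_k$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a spanning subgraph of the blow-up of $C_k$ with parts of size $n$, and let $\delta^*(G)$ be the least number of neighbors that a vertex has in an adjacent part. H\"aggkvist conjectured that $\delta^*(G)\ge(1+1/k)n/2+1$ forces $n$ disjoint $k$-cycles, each meeting every part. Ergemlidze and Molla proved this with $o(n)$ in place of the additive constant.

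We prove the conjecture for every $k\ge4$ and all large $n$. In fact $\delta^*(G)\ge(1+1/k)n/2$ suffices, which is best possible for every such $n$. Our second result proves, for every $k$, the conjecture of Ergemlidze and Molla that their theorem remains true when the minimum degrees between consecutive parts are each at least $n/2$ and only their average is large.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$n$-blow-up} of a graph $F$ on $[k]$ is obtained by replacing each vertex $i$ with a \emph{part} $V_i$ of $n$ vertices and each edge with a complete bipartite graph. If $G$ is a spanning subgraph of it, then $\delta^*(G)$ denotes the minimum of $\delta(G[V_i,V_j])$ over $ij\in E(F)$. We call a spanning subgraph of the $n$-blow-up of $C_k$ a \emph{$(k,n)$-graph}. A \emph{transversal cycle} is a copy of $C_k$ with one vertex in every part, and a \emph{transversal $C_k$-factor} is a family of $n$ disjoint transversal cycles.

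For $F=K_k$, Fischer \cite{fischer} conjectured that $\delta^*(G)\ge(1-1/k)n$ forces a $K_k$-factor. Johansson \cite{johansson} proved an approximate version for triangles. For large $n$ the problem was solved by Magyar \& Martin \cite{magyar} for $k=3$, by Martin \& Szemer\'edi \cite{martin} for $k=4$, and by Keevash \& Mycroft \cite{keevash} in general. The conjecture holds apart from one graph, which has $\delta^*=(1-1/k)n$ and exists when $n$ is odd and divisible by $k$. For cycles, H\"aggkvist made the following conjecture (see \cite{johansson}), and Fischer \cite{fischer} proposed a similar one.

\begin{conjecture}\label{conj:H}
For $k\ge3$, every $(k,n)$-graph $G$ with $\delta^*(G)\ge\left(1+\frac1k\right)\frac n2+1$ has a transversal $C_k$-factor.
\end{conjecture}

For $k\ge4$, the best result we know of is due to Ergemlidze \& Molla \cite{EM}, who showed that $\delta^*(G)\ge(1+1/k+o(1))n/2$ is sufficient. Later work of Han, Hu, Ping, Wang, Wang \& Yang \cite{han} and of He, Nie \& Yang \cite{he} lowers the degree under the additional assumption that there are no large bipartite holes. Our first result determines the exact threshold.

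\begin{theorem}\label{thm:exact}
For every $k\ge4$ there exists $n_0$ such that, for $n\ge n_0$, every $(k,n)$-graph $G$ with
\[
\delta^*(G)\ge\left(1+\frac1k\right)\frac n2
\]
has a transversal $C_k$-factor.
\end{theorem}

With the theorem of Magyar \& Martin, this gives Conjecture~\ref{conj:H} for every $k\ge3$ and all $n\ge n_0(k)$. Our method does not reach small $n$. The exceptional graph for triangles shows that Theorem~\ref{thm:exact} is false for $k=3$. The following form of a construction in \cite{johansson} shows that the degree bound cannot be lowered for any large $n$.

\begin{example}\label{ex:twist}
Let $n\ge2k$ and $d:=\lfloor (k-1)n/(2k)\rfloor+1\le n/2$. For $t\in\ZZ_{2k}$ choose disjoint sets $X_t\subseteq V_{t\bmod k}$ of size $d$. Obtain $G$ from the $n$-blow-up of $C_k$ by deleting, for every $t$, all edges between $X_t$ and $X_{t+k+1}$. Then $\delta^*(G)=n-d=\lceil(1+1/k)n/2\rceil-1$. A walk in $\bigcup_t X_t$ that starts in $X_t$ and goes once around the parts ends in $X_{t+k}$. So each transversal cycle uses one of the $k(n-2d)<n$ other vertices, and there is no transversal $C_k$-factor.
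\end{example}

Ergemlidze \& Molla \cite[Conjecture 5]{EM} also conjectured a strengthening of their theorem in which different pairs of parts may have different minimum degrees. They proved it for $k=3$ \cite[Theorem 6]{EM}. Our second result is the full conjecture.

\begin{theorem}\label{thm:average}
For every $k\ge3$ and $\eps>0$ there exists $n_0$ such that the following holds for $n\ge n_0$. Let $G$ be a $(k,n)$-graph with $\delta(G[V_i,V_{i+1}])\ge\delta_i\ge n/2$ for every $i\in[k]$. If
\[
\frac1k\sum_{i\in[k]}\delta_i\ge\left(1+\frac1k+\eps\right)\frac n2,
\]
then $G$ has a transversal $C_k$-factor.
\end{theorem}

We deduce this from a fractional statement that has no error term and holds for every $n$. A \emph{fractional factor} is a nonnegative weighting of the transversal cycles in which the cycles through each vertex have total weight $1$.

\begin{theorem}\label{thm:frac}
Let $k\ge3$ and $n\ge1$, and let $G$ be a $(k,n)$-graph with $\delta(G[V_i,V_{i+1}])\ge\delta_i\ge n/2$ for every $i\in[k]$. If $\sum_i\delta_i\ge(k+1)n/2$, then $G$ has a fractional factor.
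\end{theorem}

Both main proofs build on an idea from \cite{EM}: use matchings between consecutive parts to form paths that miss one part, and close each path with a common neighbor of its ends. We also use the absorbing lemma and the contraction argument of that paper. In combining linear programming duality with the regularity lemma we follow earlier work on multipartite tilings, such as that of Martin \& Skokan \cite{skokan}.

\subsection{Notation}
Indices of parts are read modulo $k$. We shorten ``transversal $C_k$-factor'' to \emph{factor}, and we put
\[
\kappa:=\frac{k-1}{2k}.
\]
Thus the hypothesis of Theorem~\ref{thm:exact} says that each vertex has at most $\kappa n$ non-neighbors in each adjacent part. We write $\deg(v,S)$ for the number of neighbors of $v$ in $S$, and $e(S,T)$ for the number of edges between $S$ and $T$. For a function $w$ on the vertices and a set or subgraph $S$, we write $w(S)$ for the sum of $w$ over the vertices of $S$. The \emph{profile} of a matching or fractional matching is the vector whose $i$th entry is its total weight between $V_i$ and $V_{i+1}$. Constants implicit in $O(\cdot)$ depend only on $k$, and $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$.

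The standard facts about linear programs and matchings that we use can be found in \cite{schrijver}. In particular, by Farkas' Lemma, if a $(k,n)$-graph $G$ has no fractional factor, then there is $w:V(G)\to\mathbb R$ such that
\begin{equation}\label{eq:farkas}
w(C)>w(V(G))/n\qquad\text{for every transversal cycle $C$.}
\end{equation}

\section{The Absorbing Method}

The next lemma, an application of the method of R\"odl, Ruci\'nski \& Szemer\'edi \cite{RRS}, combines Lemma 11 and Proposition 12 of \cite{EM}.

\begin{lemma}[\cite{EM}]\label{lem:absorb}
Let $k\ge4$ and $1/n\ll\sigma\ll\eps_0,1/k$. Every $(k,n)$-graph $G$ with $\delta^*(G)\ge(1+\eps_0)n/2$ has a vertex set $Q$, with the same number $z\le\sigma n$ of vertices in each part, such that $G$ has a factor whenever $G-Q$ has at least $n-z-\sigma^2n$ disjoint transversal cycles.
\end{lemma}

Together with the regularity lemma, it reduces our problems to fractional ones. The routine deduction is in Appendix~\ref{app:reduced}.

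\begin{lemma}\label{lem:reduced}
Let $k\ge4$ and $1/n\ll\eps\ll\eps_0,1/k$. Let $G$ be a $(k,n)$-graph with $\delta^*(G)\ge(1+\eps_0)n/2$ and no factor. Then there are $N\ge1/\eps$, $m\ge(1-\eps)n/N$, and a $(k,N)$-graph $R$, whose $i$th part $\mathcal V_i$ consists of disjoint $m$-subsets of $V_i$ called clusters, such that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $\delta(R[\mathcal V_i,\mathcal V_{i+1}])/N\ge\delta(G[V_i,V_{i+1}])/n-\eps$ for every $i$;
\item\label{R2} at most $\eps n^2$ edges of $G$ join clusters that are nonadjacent in $R$;
\item\label{R3} $R$ has no fractional factor;
\item\label{R4} if $R[S]$ has a fractional matching with profile $(\phi_i)$, then the union of the clusters in $S$ contains a matching of $G$ with at least $(\phi_i/N-\eps)n$ edges between $V_i$ and $V_{i+1}$ for every $i$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:exact}}

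In outline, we first show that a graph near the degree threshold with no fractional factor has one of two shapes. Either it resembles Example~\ref{ex:twist}, or $k$ is odd and there is an independent set with about a $\kappa$ proportion of each part. We read these shapes off the weights in \eqref{eq:farkas}. By Lemma~\ref{lem:reduced}, a counterexample to the theorem has one of the same shapes. In each case, the exact degree condition lets us remove a few cycles so that what remains splits into pieces to which Hall's Theorem applies.

\begin{definition}
Let $G$ be a $(k,n)$-graph. An \emph{$\alpha$-twist} is a family of disjoint sets $X_t\subseteq V_t$, $t\in\ZZ_{2k}$, with $|X_t|\ge(\kappa-\alpha)n$ and $e(X_t,X_{t+k+1})\le\alpha n^2$ for every $t$. A set $A\subseteq V(G)$ is \emph{$\alpha$-sparse} if the sets $A_i:=A\cap V_i$ satisfy $|A_i|\ge(\kappa-\alpha)n$ and $e(A_i,A_{i+1})\le\alpha n^2$ for every $i$.
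\end{definition}

\begin{lemma}\label{lem:stable}
Let $k\ge4$ and $1/N\le\eps\ll\xi\ll\gamma\ll\alpha\ll1/k$. Let $R$ be a $(k,N)$-graph with $\delta^*(R)\ge(1-\kappa-\eps)N$ and no fractional factor. Then one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R$ has an $\alpha$-twist;
\item $k$ is odd, and there is a $\xi$-sparse set $A$ such that $R-A$ has a fractional matching whose profile has all entries at least $(1/k+\gamma)N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_k$ be the parts of $R$. Put $D:=\lfloor(\kappa+\eps)N\rfloor$, $r:=N-2D$ and $\eta:=2k\sqrt\eps$. Each vertex has at most $D$ non-neighbors in each adjacent part. Also $D\ge\kappa N$ and $N/k-2\eps N\le r\le N/k$, so $(N-kr)/r\le\eta^2$. We write $S\approx S'$ if $|S\triangle S'|=O(\eta N)$.

Take $w$ as in \eqref{eq:farkas}. Let $Z_i$ consist of $r$ heaviest vertices of $V_i$, let $b_i$ be the least weight in $Z_i$, and put $Y_i:=V_i\setminus Z_i$ and $Y:=\bigcup_i Y_i$. Adding a constant to $w$ on one part preserves \eqref{eq:farkas}, so we may assume that $w(Y_i)=0$ for all $i$. Then $w(V(R))\ge0$, so after scaling we may assume that $w(V(R))<N$ and that every transversal cycle has weight at least $1$.

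Call a path $v_{i+1}v_{i+2}\dots v_{i+k-1}$ with $v_j\in V_j$ an \emph{$i$-path}. Its ends have at least $r$ common neighbors in $V_i$, and one of these has weight at most $b_i$. Hence every $i$-path has weight at least $1-b_i$.

Since $|Y_i|=2D$, Hall's Theorem gives a perfect matching in each $R[Y_i,Y_{i+1}]$. These matchings define a permutation $\pi$ of $Y$ with $\pi(Y_i)=Y_{i+1}$. Let $P(x)$ be the path $x,\pi x,\dots,\pi^{k-2}x$. The paths $P(x)$ with $x\in Y_{i+1}$ are $i$-paths of average weight $0$, so $b_i\ge1$ for every $i$. Therefore $N>w(V(R))\ge r(b_i+k-1)$, which gives $b_i\le1+\eta^2$. Thus
\begin{equation}\label{eq:paths}
\text{every $i$-path has weight at least $-\eta^2$.}
\end{equation}
By Markov's inequality applied to $w(P(x))+\eta^2$, only $O(\eta N)$ vertices $x\in Y$ have $w(P(x))>\eta$. Call $x\in Y$ \emph{good} if $w(P(\pi^jx))\le\eta$ for all $|j|\le k$, and \emph{very good} if $\pi^jx$ is good for all $0\le j\le k^2$. All but $O(\eta N)$ vertices of $Y$ are very good. Every good $x\in Y_i$ has the following properties:
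\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $|w(P(x))|\le\eta$ and $|w(\pi^{k-1}x)-w(x)|\le2\eta$;
\item\label{G2} if $y\in V_i$ is adjacent to $\pi x$ or to $\pi^{-1}x$, then $w(y)\ge w(x)-2\eta$.
\end{enumerate}
For \ref{G1}, use \eqref{eq:paths} and compare $P(\pi x)$ with $P(x)$. For \ref{G2}, replace $x$ by $y$ in $P(x)$ or in $P(\pi^{2-k}x)$ and apply \eqref{eq:paths}.

\begin{claim}\label{clm:nocycle}
If no transversal cycle consists of very good vertices, then \textup{(i)} holds.
\end{claim}
\begin{proof}
Let $Y_i'$ be the set of very good vertices in $Y_i$. For $v\in Y'_i$, let $\Gamma^\pm(v)$ be its neighborhood in $Y'_{i\pm1}$, which has size at least $D-O(\eta N)$. If an $i$-path of very good vertices runs from $v$ to $u$, then $\Gamma^+(u)$ and $\Gamma^-(v)$ are disjoint. So both have size $D+O(\eta N)$, and $\Gamma^+(u)\approx Y'_i\setminus\Gamma^-(v)$. Paths of very good vertices can always be extended backwards. It follows that $|\Gamma^+(u)|=D+O(\eta N)$ for all very good $u$, and that $\Gamma^+(u)\approx\Gamma^+(u')$ whenever $u,u'\in\Gamma^+(x)$ for some $x$.

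Take a walk $x_0,x_1,\dots$ with $x_t\in Y'_t$, and put $S_t:=\Gamma^+(x_{t-1})$ for integers $t\ge1$. As $x_t\in S_t$, every $u\in S_t$ has $\Gamma^+(u)\approx S_{t+1}$. For $t\ge2$, let $X_t$ be the set of vertices of $S_t$ with at least $D/2$ neighbors in $S_{t-1}$. Counting non-edges gives $X_t\approx S_t$.

If $s\ge t+2$, then any vertex of $X_t$ can be joined greedily to any vertex of $X_s$ by a walk through $S_{t+1},\dots,S_{s-1}$. Taking $s=t+k$ and $s=t+k-1$, we get $X_t\cap X_{t+k}=\emptyset$ and $e(X_{t+k-1},X_t)=0$. The first of these gives $X_{t+2k}\approx Y'_t\setminus X_{t+k}\approx X_t$. Hence $X_2,\dots,X_{2k+1}$, with indices reduced modulo $2k$, form an $O(\eta)$-twist.
\end{proof}

\begin{claim}\label{clm:cycle}
If some transversal cycle consists of very good vertices, then $k$ is odd and there are sets $A_i\subseteq V_i$ with $D-O(\eta N)\le|A_i|\le D$ whose union is independent.
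\end{claim}
\begin{proof}
Some very good $x$ has $w(x)\ge1/k$. Since $w(P(x))\le\eta$, another vertex of $P(x)$ has weight at most $-1/k^2$. The map $\pi^{k-1}$ sends $Y_i$ to $Y_{i-1}$, so we can apply \ref{G1} at most $k-1$ times to each of these two vertices and reach any part. Thus, with $c:=1/(4k^2)$, each $Y_i$ contains good vertices $x_i^+$ and $x_i^-$ with $w(x_i^+)\ge2c$ and $w(x_i^-)\le-2c$.

Let $H_i$ and $L_i$ be the sets of good vertices in $Y_i$ of weight at least $c$ and at most $-c$, respectively. Put $H:=\bigcup_iH_i$ and $L:=\bigcup_iL_i$. By \ref{G2}, every good neighbor of $\pi x_i^+$ in $Y_i$ lies in $H_i$, and every good $x\in Y_i$ with $\pi x$ adjacent to $x_i^-$ lies in $L_i$. So both sets have size $D+O(\eta N)$, and $H_i\cup L_i\approx Y_i$. Again by \ref{G2},
\begin{equation}\label{eq:HL}
\text{no edge joins $L_i$ to $\pi(H_i)\cup\pi^{-1}(H_i)$.}
\end{equation}

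Choose $x$ with $x,\pi x,\dots,\pi^{k^2}x\in H\cup L$. By \ref{G1}, the signs of the weights along this sequence have period $k-1$ and are not all equal. So a vertex of $H$ is followed by a vertex of $L$ within the first $k$ terms, and this recurs every $k-1$ steps. Hence for every $i$ there is $y\in H_i$ with $\pi y\in L_{i+1}$. By \eqref{eq:HL}, the vertex $\pi y$ has no neighbor in $L_i\cup\pi^{-1}(H_{i+1})$, so this union has size at most $D$. Therefore
\[
A_i:=L_i\cap\pi^{-1}(H_{i+1})
\]
has the required size, and $e(A_i,A_{i+1})=0$ by \eqref{eq:HL}.

We have also shown that $\pi(L_i)\approx H_{i+1}$, and so $\pi(H_i)\approx L_{i+1}$. Thus for some $x$ the sequence $x,\pi x,\dots,\pi^{k-1}x$ alternates between $L$ and $H$. Its first and last terms have weights of the same sign by \ref{G1}, so $k$ is odd.
\end{proof}

We may now assume that $k\ge5$ is odd and that $A_1,\dots,A_k$ are as in Claim~\ref{clm:cycle}. Their union $A$ is $\xi$-sparse. Put $B_i:=V_i\setminus A_i$. Then $|B_i|\ge D+r\ge3r$ and $\delta(R[B_i,B_{i+1}])\ge r$. Consequently,
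\begin{equation}\label{eq:cover}
\text{every vertex cover of $R[B_i,B_{i+1}]$ contains a whole side or $r$ vertices of each side.}
\end{equation}
Let $\cP$ be the convex set of profiles of fractional matchings of $R-A$.

\begin{claim}\label{clm:ball}
If $y\in\mathbb R^k$, $\sum_iy_i=0$ and $\|y\|_1\le r/10$, then $r\mathbf 1+y\in\cP$.
\end{claim}
\begin{proof}
Put $\theta_1:=1/2$ and $\theta_{i+1}:=\theta_i-y_i/r$. Then $\theta_{k+1}=\theta_1$ and $0.4\le\theta_i\le0.6$. In $R[B_i,B_{i+1}]$, give each vertex of $B_i$ capacity $\theta_i$ and each vertex of $B_{i+1}$ capacity $1-\theta_{i+1}$. By \eqref{eq:cover}, every vertex cover has capacity at least $\min\{1.2r,\,r(\theta_i+1-\theta_{i+1})\}=r+y_i$. The max-flow min-cut theorem gives a fractional matching of weight $r+y_i$ within these capacities. The sum of these $k$ fractional matchings puts weight at most $\theta_i+(1-\theta_i)=1$ on each vertex of $B_i$.
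\end{proof}

Suppose that the entries of some $\phi\in\cP$ have mean $\bar\phi\ge r+\sqrt\gamma N$. Let $\lambda:=1/(40k^2)$ and $y:=\frac{\lambda}{1-\lambda}(\bar\phi\mathbf 1-\phi)$, so that $\|y\|_1\le2\lambda kN\le r/10$. By Claim~\ref{clm:ball}, $\cP$ contains
\[
\lambda\phi+(1-\lambda)(r\mathbf 1+y)=\bigl(r+\lambda(\bar\phi-r)\bigr)\mathbf 1.
\]
As $r+\lambda\sqrt\gamma N\ge(1/k+\gamma)N$, we obtain (ii).

Otherwise, by duality and the half-integrality of fractional vertex covers, $R-A$ has a fractional vertex cover $\psi$ with values in $\{0,\frac12,1\}$ and total weight at most $kr+k\sqrt\gamma N$. By \eqref{eq:cover} and K\H{o}nig's Theorem, each $R[B_j,B_{j+1}]$ has a matching of size $2r$, so $\psi(B_j)+\psi(B_{j+1})\ge2r$. Since $k$ is odd, the sets $B_j$ with $j\ne i$ split into consecutive pairs. Hence
\[
\psi(B_i)\le r+k\sqrt\gamma N<|B_i|/2,
\]
and $A_i':=\{v\in B_i:\psi(v)=0\}$ is nonempty for every $i$. A vertex of $A'_{i-1}$ has at least $r$ neighbors in $B_i$, all with $\psi=1$. So $|B_i\setminus A'_i|\le2\psi(B_i)-r$, which gives $|A_i'|\ge D-2k\sqrt\gamma N$. Moreover, $\bigcup_iA_i'$ is independent. For $t\in\ZZ_{2k}$, put $X_t:=A_t$ if $t$ is even and $X_t:=A'_t$ if $t$ is odd. Since $k$ is odd, this is an $\alpha$-twist.
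\end{proof}

The two extremal cases use the following simple facts.

\begin{proposition}\label{prop:hall}
Suppose that in a $(k,m)$-graph one pair of consecutive parts has a perfect matching, and every other such pair has minimum degree at least $3m/4$. Then there is a factor.
\end{proposition}
\begin{proof}
Let the first pair be $V_1,V_2$. Perfect matchings give $m$ disjoint paths through $V_1,\dots,V_{k-1}$. Join such a path to $v\in V_k$ if $v$ is adjacent to both its ends. This auxiliary bipartite graph has minimum degree at least $m/2$, so it has a perfect matching.
\end{proof}

\begin{proposition}\label{prop:clean}
Let $\alpha\ll\beta\ll1/k$, and let $G$ be a $(k,n)$-graph with $\delta^*(G)\ge(1-\kappa)n$. Let $S\subseteq V_i$ and $S^\pm\subseteq V_{i\pm1}$ have size at least $(\kappa-\alpha)n$, with $e(S,S^\pm)\le\alpha n^2$. Let $\hat S$ be the set of vertices of $V_i$ with at most $\beta n$ neighbors in each of $S^+$ and $S^-$.
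\begin{enumerate}[label=\textup{(\alph*)}]
\item Each vertex of $\hat S$ has at most $(\alpha+\beta)n$ non-neighbors in each set $V_{i\pm1}\setminus S^\pm$.
\item All but at most $\sqrt\alpha n$ vertices of $V_i$ either lie in $S\cap\hat S$, or lie outside $S\cup\hat S$ and have at most $\beta n$ non-neighbors in each of $S^+$ and $S^-$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is immediate from the degree condition. The number of non-edges between $S^+$ and $V_i\setminus S$ is at most $|S^+|(\kappa n-|S|)+e(S,S^+)\le2\alpha n^2$, and likewise for $S^-$. So (b) fails for at most $4\alpha n/\beta$ vertices outside $S$. It fails for at most $2\alpha n/\beta$ vertices of $S$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $k\ge4$ and $1/n\ll\alpha\ll1/k$. If a $(k,n)$-graph $G$ with $\delta^*(G)\ge(1-\kappa)n$ has an $\alpha$-twist, then it has a factor.
\end{lemma}
\begin{proof}
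Choose $\beta$ with $\alpha\ll\beta\ll1/k$. Let $(X_t^0)$ be the twist, shrunk if necessary so that $|X_t^0|\le\kappa n$. Let $X_t$ be the set of vertices of $V_t$ with at most $\beta n$ neighbors in each of $X^0_{t+k\pm1}$. The degree condition makes $X_t$ and $X_{t+k}$ disjoint. Put $Z_t=Z_{t+k}:=V_t\setminus(X_t\cup X_{t+k})$. Call $z\in Z_t$ \emph{exceptional} if it has more than $\beta n$ non-neighbors in one of the four sets $X^0_{t\pm1}$, $X^0_{t+k\pm1}$. By Proposition~\ref{prop:clean}, we have $|X_t\triangle X_t^0|\le\sqrt\alpha n$, there are $O(\sqrt\alpha n)$ exceptional vertices, and:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} each vertex of $X_t$ has at most $2\beta n$ neighbors in each of $X_{t+k\pm1}$, and at most $2\beta n$ non-neighbors in each of $X_{t\pm1}$ and $Z_{t\pm1}$;
\item\label{T2} each non-exceptional vertex of $Z_t$ has at most $2\beta n$ non-neighbors in each of $X_{t\pm1}$ and $X_{t+k\pm1}$.
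\end{enumerate}
A cycle of \emph{type $t$} is a transversal cycle through $Z_t,X_{t+1},\dots,X_{t+k-1}$.

\begin{claim}\label{clm:exceptional}
For each $z\in Z_i$ there is $t\in\{i,i+k\}$ such that $z$ has at least $\beta n/2$ neighbors in each of $X_{t+1}$ and $X_{t+k-1}$.
\end{claim}
\begin{proof}
Let $I^\pm:=\{t\in\{i,i+k\}:\deg(z,X^0_{t\pm1})>\beta n\}$. Both sets are nonempty by the degree condition. If $I^+=I^-=\{t\}$, then $z\in X_t$, which is false. So there is $t\in I^+$ with $t+k\in I^-$.
\end{proof}

The orbits of $t\mapsto t+k+1$ on $\ZZ_{2k}$ are the whole of $\ZZ_{2k}$ when $k$ is even, and the two parity classes when $k$ is odd. For an orbit $J$, let $X_J:=\bigcup_{t\in J}X_t$ and define its \emph{excess} by
\[
\ex(J):=|X_J|-\kappa|J|n=\sum_{t\in J}(|X_t|-\kappa n).
\]
A cycle of any type has exactly $\kappa|J|$ vertices in $X_J$. So the excess is an integer, and it is unchanged if we delete such a cycle and decrease $n$ by one.

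We now delete $O(\sqrt\alpha n)$ disjoint transversal cycles so as to make every excess zero and cover all exceptional vertices. The vertices of these cycles that are not specified are chosen greedily among the non-exceptional vertices. This is possible by \ref{T1} and \ref{T2}, since each has to be adjacent to at most two vertices chosen earlier.

Suppose that $\ex(J)>0$, and let $F:=\bigcup_{t\in J}G[X_t,X_{t+k+1}]$. Each of the more than $n/4$ vertices of $X_{t+k+1}$ has at least $|X_t|-\kappa n$ neighbors in $X_t$, so $e(F)\ge\ex(J)n/4$. By \ref{T1} we have $\Delta(F)\le4\beta n$, so $F$ has a matching of size $\ex(J)$. Fix such a matching for each orbit of positive excess. Extend each matching edge between $X_t$ and $X_{t+k+1}$ to a cycle through $X_{t+k+1},X_{t+k+2},\dots,X_{t+2k}$. Deleting this cycle lowers $\ex(J)$ by one.

If $\ex(J)<0$, fix $t\in J$ and delete $|\ex(J)|$ cycles through
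\[
Z_t,\ X_{t+1},\ Z_{t+2},\ X_{t+3},\dots,X_{t+k-1}.
\]
These exist because, for $k\ge4$, the sets $Z_t$ and $Z_{t+2}$ do not lie in adjacent parts. Each deletion raises $\ex(J)$ by one. Neither operation changes the excess of another orbit.

Finally, cover each exceptional vertex $z$ by a cycle of the type given by Claim~\ref{clm:exceptional}. To do so, first choose its neighbors in $X_{t+1}$ and $X_{t+k-1}$, and then join them through $X_{t+2},\dots,X_{t+k-2}$.

Let $n'$ be the size of the parts that remain, and let $x_t=\kappa n+O(\sqrt\alpha n)$ be the number of vertices left in $X_t$.

\begin{claim}\label{clm:integers}
There are integers $c_t=n/(2k)+O(\sqrt\alpha n)$, $t\in\ZZ_{2k}$, such that $\sum_tc_t=n'$ and $\sum_{j=1}^{k-1}c_{t-j}=x_t$ for every $t$.
\end{claim}
\begin{proof}
Put $y_t:=n'-x_t-x_{t+k+1}=n/k+O(\sqrt\alpha n)$. Then $\sum_t(-1)^ty_t=0$. For even $k$ this is an identity, and for odd $k$ it holds because both excesses vanish. So each integer $c_0$ extends to an integer solution of the system $c_t+c_{t+1}=y_t$, $t\in\ZZ_{2k}$. Since $\sum_tx_t=(k-1)n'$, every solution has $\sum_tc_t=n'$. With $x'_t:=\sum_{j=1}^{k-1}c_{t-j}$, we get
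\[
x'_t+x'_{t+k+1}=n'-c_t-c_{t+1}=x_t+x_{t+k+1}.
\]
Thus $x_t'-x_t$ changes sign under $t\mapsto t+k+1$. If $k$ is odd, the orbits have odd length, so $x'=x$ for any $c_0$, and we take $c_0:=\lfloor n/(2k)\rfloor$. If $k$ is even, take $c_0:=x_1-(y_{-2}+y_{-4}+\dots+y_{2-k})$. Then $x_1'=x_1$, and $x'=x$ because there is only one orbit. In both cases $c_0=n/(2k)+O(\sqrt\alpha n)$, and the estimate for the other $c_t$ follows.
\end{proof}

By Claim~\ref{clm:integers}, we can split the remaining vertices into $2k$ groups, where group $t$ has $c_t$ vertices from each of $Z_t,X_{t+1},\dots,X_{t+k-1}$. The counts in the sets $Z_t$ are correct because $\sum_tc_t=n'$. By \ref{T1}, \ref{T2} and Proposition~\ref{prop:hall}, each group has a factor.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $k\ge5$ be odd and $1/n\ll\xi\ll\gamma\ll1/k$. Let $G$ be a $(k,n)$-graph with $\delta^*(G)\ge(1-\kappa)n$. Suppose that $A^0$ is $\xi$-sparse and that $G-A^0$ has a matching $M$ whose profile has all entries at least $(1/k+\gamma)n$. Then $G$ has a factor.
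\end{lemma}
\begin{proof}
Choose $\beta$ with $\xi\ll\beta\ll1/k$. We may assume that each $A_i^0:=A^0\cap V_i$ has size at most $\kappa n$. Let $A_i$ be the set of vertices of $V_i$ with at most $\beta n$ neighbors in each of $A^0_{i\pm1}$. Put $B_i:=V_i\setminus A_i$ and $A:=\bigcup_iA_i$. Call $v\in B_i$ \emph{exceptional} if it has more than $\beta n$ non-neighbors in one of $A^0_{i\pm1}$. By Proposition~\ref{prop:clean} and the degree condition, we have $|A_i\triangle A_i^0|\le\sqrt\xi n$, there are $O(\sqrt\xi n)$ exceptional vertices, and:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} each vertex of $A_i$ has at most $2\beta n$ neighbors in each of $A_{i\pm1}$, and at most $2\beta n$ non-neighbors in each of $B_{i\pm1}$;
\item\label{S2} each non-exceptional vertex of $B_i$ has at most $2\beta n$ non-neighbors in each of $A_{i\pm1}$;
\item\label{S3} each vertex of $B_i$ has at least $n/(2k)$ neighbors in each of $B_{i\pm1}$, and at least $\beta n/2$ neighbors in one of $A_{i\pm1}$.
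\end{enumerate}
A cycle of \emph{type $i$} is now a transversal cycle through $B_i,B_{i+1},A_{i+2},B_{i+3},\dots,A_{i+k-1}$, where the sets alternate from $B_{i+1}$ on. Deleting one preserves the excess $s:=|A|-(k-1)n/2$, which is an integer with $|s|=O(\sqrt\xi n)$. As before, we delete $O(\sqrt\xi n)$ disjoint cycles, completing them greedily with non-exceptional vertices by \ref{S1} and \ref{S2}.

Suppose that $s>0$. Each vertex of $A_{i+1}$ has at least $|A_i|-\kappa n$ neighbors in $A_i$, so $e(G[A])\ge sn/4$. As $\Delta(G[A])\le4\beta n$, there is a matching of size $s$ in $G[A]$. Extend each of its edges to a cycle through sets $A_i,A_{i+1},B_{i+2},A_{i+3},\dots,B_{i+k-1}$. Such a cycle has $(k+1)/2$ vertices in $A$.

If $s<0$, use \ref{S3} to find $|s|$ disjoint paths of non-exceptional vertices through $B_1,B_2,B_3,B_4$. Extend them to cycles through $A_5,B_6,\dots,A_k$, which is possible as $k\ge5$. Such a cycle has $(k-3)/2$ vertices in $A$.

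After these deletions the excess is zero. By \ref{S3}, we can next cover each exceptional vertex of $B_i$ by a cycle of type $i$ or $i-1$, choosing its two neighbors first.

Let $n'$ be the size of the parts that remain, and let $a_i$ be the number of vertices left in $A_i$. Put $c_i:=n'-a_i-a_{i+1}=n/k+O(\sqrt\xi n)$. Since $\sum_ia_i=(k-1)n'/2$, we have
\begin{equation}\label{eq:counts}
\sum_ic_i=n'\qquad\text{and}\qquad c_{j+1}+c_{j+3}+\dots+c_{j+k-2}=a_j\quad\text{for every $j$}.
\end{equation}
The types $j+1,j+3,\dots,j+k-2$ are exactly those that meet $A_j$. Only $O(\sqrt\xi n)$ edges of $M$ meet $A$ or a deleted cycle. So for each $i$ we can select $c_i$ surviving edges of $M$ between $B_i$ and $B_{i+1}$, and put their ends in group $i$. By \eqref{eq:counts}, the other remaining vertices can be distributed so that group $i$ has $c_i$ vertices in each set met by type $i$. By \ref{S1}, \ref{S2} and Proposition~\ref{prop:hall}, each group has a factor.
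\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Choose $1/n_0\ll\eps\ll\xi\ll\gamma\ll\alpha\ll1/k$, and suppose that $G$ has no factor. Let $R$ be given by Lemma~\ref{lem:reduced} with $\eps_0=1/k$. By \ref{R1} and \ref{R3}, Lemma~\ref{lem:stable} applies to $R$.

If $R$ has an $\alpha$-twist, then by \ref{R2} the corresponding unions of clusters form a $2\alpha$-twist in $G$. This contradicts Lemma~\ref{lem:twist}. Otherwise $k$ is odd, and \ref{R2} and \ref{R4} give a $2\xi$-sparse set $A^0$ in $G$ and a matching in $G-A^0$ whose profile has all entries at least $(1/k+\gamma/2)n$. This contradicts Lemma~\ref{lem:sparse}.
\end{proof}

\section{Proof of Theorems~\ref{thm:average} and \ref{thm:frac}}

When the degrees vary, deleting the heaviest vertices of each part need not leave perfect matchings between consecutive parts. We replace the matchings with a circulation of minimum weight, subject to vertex capacities. The dual variables of this problem tell us how to close its paths into cycles.

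\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Decrease the real numbers $\delta_i$, keeping $\delta_i\ge n/2$, until $\sum_i\delta_i=(k+1)n/2$. Put
\[
d_i:=n-\delta_i,\qquad s_i:=d_{i-1}+d_i,\qquad r_i:=n-s_i.
\]
Then $\sum_ir_i=n$ and $|d_i-d_{i-1}|\le r_i\le n/2$. A vertex of $V_{i-1}$ and a vertex of $V_{i+1}$ have at least $r_i$ common neighbors in $V_i$. Call $i$ \emph{rising} if $d_{i-1}\le d_i$, and \emph{falling} otherwise. Let $w:V(G)\to\mathbb R$. By \eqref{eq:farkas}, it suffices to find a transversal cycle of weight at most $w(V(G))/n$.

\medskip\noindent\textbf{Step 1}: \textit{The circulation.}
Direct the edges from $V_i$ to $V_{i+1}$. Consider nonnegative flows on the edges such that the inflow and outflow at each vertex $v$ have a common value $\nu(v)$, and
\[
\nu(V_i)=1\quad\text{and}\quad\nu(v)\le1/s_i\qquad\text{for all $i$ and all $v\in V_i$.}
\]
Such a flow exists: put $1/n$ on the edges of a perfect matching of each $G[V_i,V_{i+1}]$. Fix one that minimizes $\sum_vw(v)\nu(v)$. By duality and complementary slackness, there are real functions $f,g,h$ on $V(G)$ and constants $\lambda_i$ such that:
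\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $w(v)=f(v)-g(v)-h(v)+\lambda_i$ for $v\in V_i$;
\item\label{D2} $f(u)\ge g(v)$ for each directed edge $uv$, with equality if $uv$ carries positive flow;
\item\label{D3} $h\ge0$, and if $v\in V_i$ has $h(v)>0$, then $\nu(v)=1/s_i$.
\end{enumerate}
Here $f$ and $g$ are the multipliers of the outflow and inflow equations. Subtracting $\lambda_i$ from $w$ on $V_i$ does not change our goal, so we assume that every $\lambda_i$ is zero. We can also arrange that, for every $v\in V_i$,
\begin{equation}\label{eq:normal}
g(v)\ge\min_{V_{i-1}}f\quad\text{if $i$ is rising},\qquad f(v)\le\max_{V_{i+1}}g\quad\text{if $i$ is falling}.
\end{equation}
To see this, let $K$ exceed all values of $|f|$ and $|g|$. Vary $f$ and $g$ off the support of $\nu$, preserving $f-g$ and \ref{D2}, so as to minimize
\[
\sum_{i\text{ rising}}\ \sum_{v\in V_i}\max\{K-g(v),0\}+\sum_{i\text{ falling}}\ \sum_{v\in V_i}\max\{K+f(v),0\}.
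\]
The minimum is attained, as this is a feasible and bounded linear program. Suppose that $v$ violates the first inequality of \eqref{eq:normal}. Then $g(v)<K$, and no edge into $v$ has equality in \ref{D2}, so $\nu(v)=0$. Slightly increasing both $f(v)$ and $g(v)$ lowers the sum, a contradiction. The second inequality follows in the same way, by decreasing both values.

\medskip\noindent\textbf{Step 2}: \textit{Closing the paths.}
For each $i$ with $r_i>0$, form a random path through $V_{i+1},\dots,V_{i+k-1}$ as follows. Choose its first vertex according to $\nu$, and leave each vertex along an edge chosen with probability proportional to its flow. Every vertex of the path is then distributed according to $\nu$ on its part. Among the common neighbors in $V_i$ of the two ends, let $z_i$ minimize $f$ if $i$ is rising, and maximize $g$ if $i$ is falling. Let $C^i$ be the resulting transversal cycle.

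For $v\in V_i$, put $\zeta(v):=r_i\,\mathbb P(z_i=v)$, with $\zeta(v):=0$ if $r_i=0$, and let
\[
\ell(v):=s_i\nu(v)+\zeta(v).
\]
Then $\ell(V_i)=n$. Since $\sum_{j\ne i}r_j=s_i$, we have $\sum_{i:r_i>0}r_i\,\mathbb E\,w(C^i)=\sum_vw(v)\ell(v)$. As $\sum_ir_i=n$, it is enough to prove that $\sum_vw(v)(\ell(v)-1)\le0$.

By \ref{D3}, we have $h(v)(\ell(v)-1)\ge0$ for all $v$. So by \ref{D1} it suffices to show, for each $i$, that
\begin{equation}\label{eq:goal}
\sum_{u\in V_i}f(u)(\ell(u)-1)-\sum_{v\in V_{i+1}}g(v)(\ell(v)-1)\le0.
\end{equation}
For $\theta\in\mathbb R$, let $A:=\{u\in V_i:f(u)\le\theta\}$ and $T:=\{v\in V_{i+1}:g(v)>\theta\}$. The function $\ell-1$ sums to zero on each part, so the left side of \eqref{eq:goal} equals $\int_{\mathbb R}\bigl(|A|+|T|-\ell(A)-\ell(T)\bigr)\,d\theta$. It therefore remains to prove, for each $\theta$, that
\begin{equation}\label{eq:level}
\ell(A)+\ell(T)\ge|A|+|T|.
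\end{equation}

\medskip\noindent\textbf{Step 3}: \textit{Proof of \eqref{eq:level}.}
By \ref{D2}, there are no edges between $A$ and $T$, and each edge from $V_i$ to $V_{i+1}$ with positive flow has exactly one end in $A\cup T$. Hence
\begin{equation}\label{eq:tight}
\nu(A)+\nu(T)=1.
\end{equation}

Suppose first that $T=\emptyset$. If $i$ is falling, then $A=V_i$ by \eqref{eq:normal}, and \eqref{eq:level} holds. Let $i$ be rising. By \eqref{eq:tight}, $\ell(V_i\setminus A)=\zeta(V_i\setminus A)\le r_i$. If this quantity is positive, then $z_i\notin A$ for some outcome. All common neighbors of the ends of that path then lie outside $A$, so $|V_i\setminus A|\ge r_i$. In either case $\ell(V_i\setminus A)\le|V_i\setminus A|$, which is \eqref{eq:level}. The case $A=\emptyset$ is symmetric: if $i+1$ is rising then $T=V_{i+1}$, and if $i+1$ is falling then the same argument applies to $z_{i+1}$.

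Now let $A$ and $T$ be nonempty, and write
\[
a:=|A|,\quad t:=|T|,\quad p:=d_{i-1},\quad d:=d_i,\quad q:=d_{i+1}.
\]
As $e(A,T)=0$, we have $a,t\le d$. Define
\[
T^*:=\{v\in V_{i+1}\setminus T:\deg(v,A)\le p\},\qquad A^*:=\{u\in V_i\setminus A:\deg(u,T)\le q\},
\]
and put $x:=\nu(T^*)$ and $y:=\nu(A^*)$. By \eqref{eq:tight} and the capacities,
\begin{equation}\label{eq:xy1}
x\le\nu(A)\le\frac a{d+p},\qquad y\le\nu(T)\le\frac t{d+q},\qquad x+y\le1.
\end{equation}
Each vertex of $T^*$ has at least $a-p$ non-neighbors in $A$, while each vertex of $A$ has at most $d-t$ non-neighbors in $T^*$. Count these non-edges, giving each the $\nu$-value of its end in $T^*$, and do the same for $A^*$ and $T$. This yields
\begin{equation}\label{eq:xy2}
(a-p)x\le\frac{a(d-t)}{d+q},\qquad(t-q)y\le\frac{t(d-a)}{d+p}.
\end{equation}

We claim that $\zeta(A)\ge(d-p)(\nu(A)-x)$. The vertices of $V_{i+1}$ with more than $p$ neighbors in $A$ have total $\nu$-value $\nu(A)-x$, so we may assume that such a vertex exists. Then $p<a\le d$, so $i$ is rising and $r_i\ge d-p>0$. Whenever the path in $C^i$ starts at such a vertex, its ends have a common neighbor in $A$, because the other end has at most $p$ non-neighbors in $V_i$. In that event $z_i\in A$, which proves the claim. Consequently,
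\[
\ell(A)\ge(d+p)\nu(A)+(d-p)(\nu(A)-x)=2d\,\nu(A)-(d-p)x.
\]
Since $i+1$ is falling whenever $q<d$, the same argument for $C^{i+1}$ gives $\ell(T)\ge2d\,\nu(T)-(d-q)y$. With \eqref{eq:tight}, we obtain
\[
\ell(A)+\ell(T)\ge2d-(d-p)x-(d-q)y.
\]
By \eqref{eq:xy1}, \eqref{eq:xy2} and the elementary Lemma~\ref{lem:ineq} in Appendix~\ref{app:ineq}, the right side is at least $a+t$. This proves \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
We use induction on $k$. The case $k=3$ is \cite[Theorem 6]{EM}, so let $k\ge4$.

Suppose that $\delta_j\le(1+\eps)n/2$ for some $j$. Following \cite{EM}, contract a perfect matching of $G[V_j,V_{j+1}]$ and discard the other edges of this pair. We get a $(k-1,n)$-graph with degree bounds $\delta_i$, $i\ne j$, and
\[
\sum_{i\ne j}\delta_i\ge\bigl(k+(k-1)\eps\bigr)\frac n2=(k-1)\left(1+\frac1{k-1}+\eps\right)\frac n2.
\]
By induction it has a factor, and undoing the contraction gives a factor of $G$.

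Otherwise $\delta_i>(1+\eps)n/2$ for all $i$. If $G$ has no factor, apply Lemma~\ref{lem:reduced} with $\eps$ as $\eps_0$ and with some $\eps'\ll\eps,1/k$ as $\eps$. By \ref{R1}, the graph $R$ has degree bounds $(\delta_i/n-\eps')N\ge N/2$, whose sum is at least $(k+1)N/2$. So Theorem~\ref{thm:frac} contradicts \ref{R3}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:reduced}}\label{app:reduced}

Choose $1/n\ll\eps'\ll\sigma\ll\eps$, and let $Q$ and $z$ be given by Lemma~\ref{lem:absorb}. Apply the degree form of the regularity lemma \cite{KS} to $G-Q$, refining its partition into parts, and discard a few clusters so that all parts have equally many. We obtain a spanning subgraph $G'$ of $G-Q$ and $N$ clusters of size $m$ in each part such that:
\begin{itemize}
\item $N\ge1/\eps$ is bounded in terms of $\eps'$ and $k$, and $Nm\ge n-z-\eps'n$;
\item every pair of clusters is $\eps'$-regular in $G'$, with density $0$ or at least $\sigma$;
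\item every vertex lies in at most $2k\sigma n$ edges of $G-Q$ that are not in $G'$.
\end{itemize}
Join two clusters in $R$ if their density in $G'$ is positive. Then \ref{R2} is immediate. A vertex in a cluster of $V_i$ has at least $\delta(G[V_i,V_{i\pm1}])-O(\sigma n)$ neighbors in $G'$ inside the clusters of $V_{i\pm1}$. As $m\le n/N$, this gives \ref{R1}.

Suppose that $\omega$ is a fractional factor of $R$. For each transversal cycle $C$ of $R$ in turn, greedily choose $\lfloor(1-\sigma^3)\omega(C)m\rfloor$ transversal cycles of $G'$ through the clusters of $C$, keeping all chosen cycles disjoint. At least $\sigma^3m$ vertices of each cluster are unused throughout, so the counting lemma for regular pairs always supplies the next cycle. In total we obtain at least $(1-\sigma^3)Nm-N^k\ge n-z-\sigma^2n$ cycles in $G-Q$. Then $G$ has a factor by Lemma~\ref{lem:absorb}, a contradiction. This proves \ref{R3}.

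The same procedure, applied to the edges of a fractional matching with profile $(\phi_i)$, gives a matching with at least $(1-\sigma^3)\phi_im-N^2\ge(\phi_i/N-\eps)n$ edges between $V_i$ and $V_{i+1}$. This proves \ref{R4}.\qed

\section{An inequality from the proof of Theorem~\ref{thm:frac}}\label{app:ineq}

\begin{lemma}\label{lem:ineq}
Let $p,q,x,y\ge0$ and $0<a,t\le d$. Suppose that $x+y\le1$ and
\[
x\le\frac a{d+p},\quad y\le\frac t{d+q},\quad(a-p)x\le\frac{a(d-t)}{d+q},\quad(t-q)y\le\frac{t(d-a)}{d+p}.
\]
Then $(d-p)x+(d-q)y\le2d-a-t$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $p\le q$. Put $\sigma:=d-a$ and $\tau:=d-t$. If $d-p\le\sigma+\tau$, then also $d-q\le\sigma+\tau$, and the result follows from $x+y\le1$.

Otherwise $a-p>\tau\ge0$. From $(d-p)a=d(a-p)+p\sigma$ we get
\[
(d-p)x\le\frac{(d-p)a\tau}{(a-p)(d+q)}=\frac1{d+q}\left(d\tau+\frac{p\sigma\tau}{a-p}\right)\le\frac{d\tau+p\sigma}{d+q}.
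\]
From $(d-q)t=d(t-q)+q\tau$ we get
\[
(d-q)y=\frac{d(t-q)y}{t}+\frac{q\tau y}{t}\le\frac{d\sigma}{d+p}+\frac{q\tau}{d+q}.
\]
The sum of these bounds is $\tau+\sigma\left(\frac p{d+q}+\frac d{d+p}\right)$, which is at most $\tau+\sigma$ because $p\le q$.
\end{proof}

\end{document}
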